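# Invasion fronts of finite populations in slowly varying habitats

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a branching random walk on $\mathbb Z^d$ with local competition, carrying capacity $K$, and a growth rate that varies on the scale $1/\varepsilon$. Maillard, Raoul and Tourniaire showed that the limits $\varepsilon\to0$ and $K\to\infty$ do not commute, and conjectured that an interpolating regime appears when $\log K$ is of order $1/\varepsilon$. We prove this conjecture and identify the limit, in every dimension and without assuming that the dynamics preserves order. The front is a free boundary of a Hamilton–Jacobi variational inequality with a cutoff at the level $\lim\varepsilon\log K$. We also compute the limiting speed in periodic habitats and the lifetime of a nonlocally pulled front in a shifting habitat.

## 1. Introduction

The speed of a biological invasion is usually computed from a reaction-diffusion equation. In a heterogeneous habitat this speed can be set by exponentially small densities far ahead of the front. Such densities may amount to much less than one individual, an objection raised by Mollison [18]. In this paper we determine how much of this mechanism survives in a finite population.

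Let $\eta_n(x)$ be the number of individuals at $x\in\mathbb Z^d$ in generation $n$, and let $\mathcal F_n$ be the history up to that generation. Given $\mathcal F_n$, the individuals at $x$ are replaced by $\xi_n(x)$ offspring, independently for different $x$. Each offspring then makes an independent jump with law $\mu$. We start from
$$\eta_0(x)=K\mathbf 1_G(\varepsilon x),$$
where $K$ is an integer and $G\subset\mathbb R^d$ is open, bounded and nonempty.

We assume that $\mu$ has mean zero, charges every site, and satisfies
$$\Lambda(p):=\log\sum_x e^{p\cdot x}\mu(x)<\infty\qquad\text{for all }p\in\mathbb R^d .$$
A discretized Gaussian is an example. We write $I$ for the Legendre transform of $\Lambda$. The growth rate $r(t,x)$ is bounded and Lipschitz continuous.

Fix $C_0\ge1$ and $R_0\ge0$, and set $M_n(x)=\mathbb E[\xi_n(x)\mid\mathcal F_n]$ and $\eta_n^*(x)=\max_{|y-x|\le R_0}\eta_n(y)$. Our hypotheses on reproduction are as follows.

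- **(H1)** $M_n\le K$ and $\operatorname{Var}(\xi_n\mid\mathcal F_n)\le C_0M_n$. Moreover, $M_n\ge\min\{\eta_n,K\}/C_0$ wherever $\eta_n^*\le2K$.
- **(H2)** $M_n(x)\le e^{r(\varepsilon n,\varepsilon x)}\eta_n(x)$.
- **(H3)** For each $\alpha>0$ there is $\delta_\alpha\in(0,1)$, independent of $\varepsilon$ and $K$, such that $M_n(x)\ge e^{r(\varepsilon n,\varepsilon x)-\alpha}\eta_n(x)$ wherever $\eta_n^*(x)\le\delta_\alpha K$.

We write **(H1′)** for (H1) without the proviso $\eta_n^*\le2K$.

In the basic example, each individual duplicates with probability $e^r-1$ and the population of the site is then truncated at $K$. This model satisfies (H1′), (H2) and (H3). Hypotheses (H1)–(H3) also cover the Ricker model, in which $\xi_n(x)$ is Poisson with mean
$$\eta_n(x)\exp\Big(r(\varepsilon n,\varepsilon x)-K^{-1}\sum_y a(y-x)\eta_n(y)\Big),$$
where $a\ge0$ has finite support and $a(0)\ge e^{\sup r}$. That model is not order-preserving.

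### 1.1. The two extreme regimes

Define the rate function and the occupied set by
$$w^\varepsilon(t,x)=-\varepsilon\log\frac{\eta_{\lfloor t/\varepsilon\rfloor}(\lfloor x/\varepsilon\rfloor)}K,\qquad S^\varepsilon(t)=\{\varepsilon x:\eta_{\lfloor t/\varepsilon\rfloor}(x)\ge1\}.$$

Letting $K\to\infty$ first leads to a deterministic model of Fisher–KPP type. The theory of Freidlin [8] and of Evans and Souganidis [7] then describes the limit $\varepsilon\to0$ by the variational inequality
$$\min\{\partial_tw+\Lambda(\nabla w)+r,\ w\}=0.\tag{1.1}$$

Maillard, Raoul and Tourniaire [15] took the limits in the opposite order, for $d=1$ and on-site competition. They proved that the front then follows an ordinary differential equation: it moves at the speed of the homogeneous habitat frozen at its current position. The two answers differ in general. They conjectured that an interpolating regime appears when $\log K$ and $1/\varepsilon$ have the same order.

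### 1.2. The intermediate regime

From now on,
$$\varepsilon\to0,\qquad K\to\infty,\qquad \varepsilon\log K\to\kappa\in[0,\infty].$$
Some statements also use the condition
$$K\ge\varepsilon^{-d-3},\tag{1.2}$$
which is automatic when $\kappa>0$.

**Definition 1.1.** For an absolutely continuous path $\gamma:[0,t]\to\mathbb R^d$, let
$$A_\gamma(s_1,s_2)=\int_{s_1}^{s_2}\big[I(\dot\gamma)-r(s,\gamma)\big]ds,$$
$$D(\gamma)=\max_{s_1\le s_2}A_\gamma(s_1,s_2),\qquad Z(\gamma)=\max_sA_\gamma(s,t).$$
With the convention $\inf\emptyset=\infty$, we set
$$w_\kappa(t,x)=\inf\{Z(\gamma):\ \gamma(0)\in\overline G,\ \gamma(t)=x,\ D(\gamma)\le\kappa\}.\tag{1.3}$$
We write $\Omega_\kappa=\{w_\kappa<\infty\}$, and $\Omega_\kappa(t)$ for its section at time $t$.

Thus $w_\kappa$ takes values in $[0,\kappa]\cup\{\infty\}$. The constraint has a simple meaning. A site holds at most about $K$ individuals, so a line of descent cannot lose more than a factor $K$ over *any* time interval.

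Our main result is the following. Interiors are taken in $(0,\infty)\times\mathbb R^d$.

**Theorem A.** *Assume (H1)–(H3), (1.2) and $\inf r>0$.*

*(i) If $\kappa<\infty$, then for each $\tau>0$ the Hausdorff distance between $S^\varepsilon(t)$ and $\Omega_\kappa(t)$ tends to $0$, uniformly for $t\in[0,\tau]$, in probability.*

*(ii) $w^\varepsilon\to w_\kappa$ uniformly on each compact subset of $\operatorname{Int}\Omega_\kappa$, in probability.*

*(iii) For each compact $Q\subset\operatorname{Int}\{w_\kappa=0\}$ there is $\beta>0$ such that, with probability tending to one, $\eta_{\lfloor t/\varepsilon\rfloor}(\lfloor x/\varepsilon\rfloor)\ge\beta K$ for all $(t,x)\in Q$.*

*If (H1′) holds, then (i) is true without (1.2).*

For $\kappa<\infty$, we show in Proposition 2.4 that $w_\kappa$ is the smallest super-solution of (1.1) with values in $[0,\kappa]\cup\{\infty\}$.

**Remark 1.2.** The family $w_\kappa$ connects the two known regimes.

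For $\kappa=0$ the constraint reads $I(\dot\gamma)\le r$ a.e. When $d=1$, the front $X(t)=\max\Omega_0(t)$ therefore solves $X'=c(t,X)$, where the local speed $c>0$ is defined by $I(c)=r$. This is the law found in [15]. By Lemma 2.1, $\Omega_\kappa$ decreases to $\Omega_0$ as $\kappa\downarrow0$.

For $\kappa=\infty$, (1.3) is the classical formula for the solution of (1.1); see [9]. Since $D(\gamma)\le Z(\gamma)+t\sup r$, we have $w_\kappa(t,x)=w_\infty(t,x)$ as soon as $\kappa\ge w_\infty(t,x)+t\sup r$.

### 1.3. Explicit speeds

The next result shows that the intermediate regime differs from both extremes. For $d=1$, let $P$ be the inverse of $\Lambda$ on $[0,\infty)$.

**Theorem B.** *Let $d=1$, and let $r=r(x)$ be positive, Lipschitz, $1$-periodic and nonconstant. For each $\kappa\in[0,\infty)$ the limit $\bar c(\kappa)=\lim_{t\to\infty}t^{-1}\max\Omega_\kappa(t)$ exists, and*
$$\frac1{\bar c(\kappa)}=\sup_m\left\{\int_0^1m\,P\Big(\frac1m-r\Big)dx-\frac\kappa2\,\mathrm{TV}(m)\right\}.\tag{1.4}$$
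*Here $m$ ranges over right-continuous $1$-periodic step functions with $0<m\le1/r$, and $\mathrm{TV}$ is the total variation per period.*

*Moreover, there is $\kappa^*\in(0,\infty)$ such that $\bar c$ is continuous, strictly increasing on $[0,\kappa^*]$ and constant on $[\kappa^*,\infty)$. Its extreme values are*
$$\bar c(0)=\Big(\int_0^1\frac{dx}{c(x)}\Big)^{-1},\qquad\bar c(\kappa^*)=\min_{j\ge\max r}\frac j{\int_0^1P(j-r)\,dx}.\tag{1.5}$$

With $p^2$ in place of $\Lambda(p)$, the second value in (1.5) is the large-period Fisher–KPP speed of Hamel, Nadin and Roques [11].

Finally, we consider the shifting habitat
$$r(t,x)=r_1+(r_2-r_1)\mathbf 1_{\{x\ge c_1t\}},\qquad c_1>0,\quad 0<r_1<r_2<I(c_1).\tag{1.6}$$
This habitat has no intrinsic length scale, so we take $\varepsilon=1/\log K$. Put
$$H(p)=\Lambda(p)+r_1,\qquad E(p)=H(p)-pH'(p),$$
$$a=I(c_1)-r_2,\qquad g(p)=c_1p-H(p)-a.$$
Let $p_1>0$ minimize $H(p)/p$, so that $c_{\rm loc}=H(p_1)/p_1$ is the local speed behind the interface.

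We assume $g(p_1)>0$, which is the nonlocally pulled case. Then $g$ is increasing on $[0,p_1]$ and has a unique zero $p_*$ there. We set $s_{\rm nlp}=H(p_*)/p_*>c_{\rm loc}$. With $p^2$ in place of $\Lambda(p)$ one finds $p_*=c_1/2-\sqrt{r_2-r_1}$, and $s_{\rm nlp}$ is the nonlocally pulled speed of [10, 12, 14].

**Theorem C.** *Let $d=1$, $G=(-1,0)$ and $\varepsilon=1/\log K$. Assume (H1)–(H3) with $r$ given by (1.6), and $g(p_1)>0$. Let $Y_n=\max\{x:\eta_n(x)\ge K/\log K\}$. Then for each $t>0$,*
$$\frac{Y_{\lfloor t\log K\rfloor}}{\log K}\longrightarrow y(t):=\min_{p_*\le p\le p_1}\frac{tH(p)+g(p)/a}p\qquad\text{in probability.}$$
*We have $y(t)=s_{\rm nlp}t$ exactly when $t\le t_*:=1/a+1/E(p_*)$. As $t\to\infty$, $y(t)-c_{\rm loc}t\to g(p_1)/(ap_1)$.*

Thus the front keeps the nonlocally pulled speed for $t_*\log K$ generations and then slows toward the local speed.

### 1.4. Related results

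Our approach resembles the work of Liu, Liu and Lam [14] on three competing species, which motivates Theorem C. They locate a front as a free boundary of a variational inequality for the rate function, and they estimate that function separately from each side. Precise information on the interaction is needed only where the invader is rare, so no comparison principle for the full system is required. Here there is no differential equation in which to pass to the limit. We use a first moment bound and a block iteration. See [13] for a survey of the deterministic theory.

Hamilton–Jacobi equations with a survival threshold were introduced for deterministic models by Perthame and Gauduchon [20] and analyzed in [17]. For branching processes without competition, the principle that the expected population must stay above one along a path appears in [1, 16]. Hamilton–Jacobi limits of individual-based models were obtained in [3, 4]. Without competition only the actions $A_\gamma(0,s)$ are constrained, whereas local regulation constrains every subinterval.

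In homogeneous habitats, finite size changes the speed only by $O((\log K)^{-2})$ [2, 19]. The harmonic mean in (1.5) is also the large-period limit for bistable equations [5]. We know of no earlier treatment of the regime $0<\kappa<\infty$ for a locally regulated spatial population.

### 1.5. Organization of this paper

Section 2 treats the variational problem (1.3). Theorems A, B and C are proved in Sections 3, 4 and 5, respectively.

## 2. Preliminaries

Write $\bar r=\sup|r|$, and let $\ell$ be a Lipschitz constant of $r$. By the assumptions on $\mu$, both $\Lambda$ and $I$ are finite, smooth, strictly convex, nonnegative and superlinear, and both vanish at $0$.

Let $\mu_p$ be the exponential tilt of $\mu$ with parameter $p=\nabla I(y/m)$. Then $\mu^{*m}(y)=e^{-mI(y/m)}\mu_p^{*m}(y)$, and $\mu_p^{*m}$ has mean $y$. The local central limit theorem holds uniformly for bounded $p$. Hence, for each $V>0$,
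$$\mu^{*m}(y)\le e^{-mI(y/m)}\quad\text{for all }y,\qquad \mu^{*m}(y)\ge c_V\,m^{-d/2}e^{-mI(y/m)}\quad\text{for }|y|\le Vm.\tag{2.1}$$

**Lemma 2.1.** *The map $(\kappa,t,x)\mapsto w_\kappa(t,x)$ is lower semicontinuous, and the infimum in (1.3) is attained when finite. If $\kappa<\infty$, then $\Omega_\kappa\cap\{t\le\tau\}$ is compact. If also $r\ge0$, then $\Omega_\kappa(t)$ is nondecreasing and Hausdorff continuous in $t$.*

*Proof.* Every path satisfies
$$\int_0^tI(\dot\gamma)\,ds\le Z(\gamma)+\bar rt.\tag{2.2}$$
Let $(\kappa_n,t_n,x_n)\to(\kappa,t,x)$, and let $\gamma_n$ be corresponding competitors in (1.3) with $Z(\gamma_n)$ bounded. Extend them as constants beyond $t_n$.

By (2.2), superlinearity and Tonelli's theorem, a subsequence converges uniformly to an absolutely continuous path $\gamma$, and $\int I(\dot\gamma)$ is lower semicontinuous on every subinterval. Hence $D(\gamma)\le\kappa$ and $Z(\gamma)\le\liminf Z(\gamma_n)$. This proves the first two assertions.

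If $\kappa<\infty$, then (2.2) gives a common modulus of continuity for all competitors with $t\le\tau$, and compactness follows. Restrictions of competitors are competitors, and when $r\ge0$ so are their extensions by rest. This gives the last assertion. $\square$

Let $A^\theta$, $D^\theta$, $Z^\theta$ be the quantities of Definition 1.1 with $r-\theta$ in place of $r$. For $\theta\in(0,1)$, we call a path **$\theta$-strict** if
$$|\dot\gamma|\le1/\theta,\qquad\operatorname{dist}(\gamma(0),G^c)\ge\theta,\qquad D^\theta(\gamma)\le(1-\theta)\kappa .$$
This property is preserved by restricting the path to a shorter interval $[0,t']$ and by decreasing $\theta$.

In the rest of this section we assume $\inf r>0$. The next lemma shows that an arbitrarily short delay makes the constraint strict.

**Lemma 2.2.** *Suppose that $w_\kappa(t',x)<\infty$ and $t>t'$. Then there are $\theta>0$ and a neighborhood of $(t,x)$, each point of which is the endpoint of a $\theta$-strict path with $Z^\theta\le w_\kappa(t',x)$.*

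*Proof.* **Step 1.** We slow down an optimal path $\gamma$ for $(t',x)$.

Let $\lambda>0$ be a Lipschitz constant of $\log r$, and put $\sigma(s)=s+\alpha e^{3\lambda s}$. Take $\alpha>0$ so small that $\sigma(t')<t$ and $u:=\lambda\alpha e^{3\lambda s}\le1/4$ on $[0,t']$. Then $\sigma'=1+3u\ge e^{2u}$ and $r(s,\cdot)\le e^ur(\sigma(s),\cdot)$. Therefore
$$r(s,\cdot)\le\sigma'(s)\,[r(\sigma(s),\cdot)-b],\qquad b:=(1-e^{-\lambda\alpha})\inf r .$$

Define $\gamma_1(\sigma(s))=\gamma(s)$, and let $\gamma_1$ rest on $[0,\alpha]$ and on $[\sigma(t'),t]$. By convexity, $\sigma'I(v/\sigma')\le I(v)$. On the two rest intervals the integrand of $A^b$ is negative. Hence
$$D^b(\gamma_1)\le\kappa,\qquad Z^b(\gamma_1)\le Z(\gamma).$$

**Step 2.** We pass to a polygon.

Take a fine partition of $[0,t]$. On each piece, let $\phi$ be the mean of the integrand of $A^b_{\gamma_1}$. The primitive of $\phi$ is piecewise linear, so the maxima of its increments are attained at nodes. Thus, for all $s_1\le s_2$,
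$$\int_{s_1}^{s_2}\phi\le\kappa,\qquad\int_{s_1}^t\phi\le Z(\gamma).\tag{2.3}$$

Let $\gamma_2$ interpolate $\gamma_1$ linearly between the nodes, with its first vertex moved slightly into $G$. If the partition is fine and the displacement is small, Jensen's inequality and continuity give
$$I(\dot\gamma_2)-r(s,\gamma_2)\le\phi-b/2 .$$

**Step 3.** We move the endpoint.

For $(t'',x'')$ near $(t,x)$, put $\gamma_3(st''/t)=\gamma_2(s)+(s/t)(x''-x)$. The integrand of $A_{\gamma_3}$ at time $st''/t$ is at most $\phi(s)-b/4$. For small $\theta$, this is at most $(1-2\theta)\phi(s)-\theta$, and the first two conditions of strictness hold. Shrink the neighborhood so that $(1-2\theta)t''/t\le1-\theta$. The conclusion now follows from (2.3). $\square$

**Lemma 2.3.** *Let $(t,x)\in\operatorname{Int}\Omega_\kappa$ and $\delta>0$. Then $w_\kappa(t',x)\le w_\kappa(t,x)+\delta$ for some $t'<t$. Consequently, $w_\kappa$ is continuous in $\operatorname{Int}\Omega_\kappa$.*

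*Proof.* If $w_\kappa(t,x)=\kappa$, any $t'<t$ with $(t',x)\in\Omega_\kappa$ will do. Otherwise we may assume $w_\kappa(t,x)+\delta<\kappa$.

Let $\gamma$ be optimal, and choose $h>0$ with $\int_{t-h}^tI(\dot\gamma)+\bar rh<\delta$. Replace the last part of $\gamma$ by the segment from $\gamma(t-h)$ to $x$, traversed during $[t-h,t']$. By Jensen's inequality, the integral of $I$ along this segment is less than $\delta-\bar rh$ when $t'$ is close to $t$.

Since $Z(\gamma|_{[0,t-h]})\le Z(\gamma)+\bar rh$, every interval ending in $[t-h,t']$ now has action at most $Z(\gamma)+\delta$. This proves the first assertion. Lemma 2.2 then gives upper semicontinuity, and Lemma 2.1 gives lower semicontinuity. $\square$

**Proposition 2.4.** *Let $\kappa<\infty$. Consider the lower semicontinuous functions $W:[0,\infty)\times\mathbb R^d\to[0,\kappa]\cup\{\infty\}$ such that $W(0,\cdot)=\infty$ outside $\overline G$ and*
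$$\partial_tW+\Lambda(\nabla W)+r\ge0$$
*in the viscosity sense wherever $t>0$ and $W<\infty$. Then $w_\kappa$ is the smallest of them. Moreover, $w_\kappa$ is a viscosity solution of (1.1) in $\operatorname{Int}\Omega_\kappa$.*

*Proof.* **Step 1.** We verify the two viscosity inequalities.

Along an optimal path, $w_\kappa(t,x)\ge w_\kappa(s,\gamma(s))+A_\gamma(s,t)$. If $\varphi\in C^1$ touches $w_\kappa$ from below at $(t,x)$, Fenchel's inequality gives
$$\int_s^t\big[\partial_t\varphi+\Lambda(\nabla\varphi)+r\big](s',\gamma(s'))\,ds'\ge0 .$$
Dividing by $t-s$ and letting $s\uparrow t$ gives the super-solution property.

Next, let $(t,x)\in\operatorname{Int}\Omega_\kappa$ and $w_\kappa(t,x)>0$. Resting at $x$ from an earlier time shows that $w_\kappa(t,x)<\kappa$. Fix $v\in\mathbb R^d$. For small $h$, continuity allows us to append a segment of velocity $v$ to an optimal path for $(t-h,x-hv)$ without violating the constraint. Hence
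$$w_\kappa(t,x)\le w_\kappa(t-h,x-hv)+h[I(v)-r(t,x)]+o(h).$$
Testing from above and maximizing over $v$ gives the sub-solution inequality.

**Step 2.** We construct one backward step for any $W$ in the class.

Suppose $W(t,x)<\infty$, and let $h\le t$ be small. By superlinearity there is $\omega(h)\to0$, independent of $(t,x)$, such that $|r(s,y)-r(t,x)|<\omega(h)$ whenever $|s-t|\le h$ and $\sigma I((x-y)/\sigma)\le\kappa+1$ for some $\sigma\in(0,2h]$.

For $\delta\in(0,h)$, put
$$\psi(s,y)=(t+\delta-s)\,I\Big(\frac{x-y}{t+\delta-s}\Big),\qquad b=r(t,x)+\omega(h).$$
Then $\partial_s\psi=\Lambda(-\nabla\psi)$. The function
$$W+\psi+b(s-t)+C(s-t)_+^2$$
attains its minimum over $[t-h,t+\delta/2]\times\mathbb R^d$, and this minimum is at most $W(t,x)\le\kappa$. At a minimum point $(s,y)$ we therefore have $\psi\le\kappa+1$, and also $s<t+\delta/2$ if $C$ is large.

If $s>t-h$, the super-solution inequality yields $r(s,y)\ge b$, which is impossible. Hence $s=t-h$. Letting $\delta\to0$, we find $y$ such that the segment from $(t-h,y)$ to $(t,x)$ has action at most
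$$W(t,x)-W(t-h,y)+2h\omega(h).$$

**Step 3.** Iterate Step 2 with $h=t/J$. This produces a polygon from $\overline G$ to $x$ with $D\le\kappa+o(1)$ and $Z\le W(t,x)+o(1)$ as $J\to\infty$. Lemma 2.1 gives $w_\kappa\le W$. $\square$

## 3. Proof of Theorem A

We write "w.h.p." for "with probability tending to one". In Subsections 3.1 and 3.2, $r$ is any bounded Lipschitz function.

### 3.1. Estimating the population from above

**Proposition 3.1.** *Assume (H1) and (H2), and let $\tau,\delta,B>0$. Then w.h.p.*
$$w^\varepsilon\ge\min\{w_{\kappa+\delta},B\}-\delta\qquad\text{on }(\varepsilon\mathbb N\cap[0,\tau])\times\varepsilon\mathbb Z^d.$$
*If $\kappa<\infty$, the same holds with $B=\infty$.*

*Proof.* **Step 1.** We introduce a genealogy.

Assign to each offspring a parent chosen uniformly among the individuals at its birth site, using independent randomness. By (H2), an individual at $x$ in generation $n$ has, in conditional mean, at most $e^{r(\varepsilon n,\varepsilon x)}\mu(y-x)$ children at $y$.

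Given sites $x_k,\dots,x_n$, the expected number of individuals of generation $n$ whose line visits $x_i$ at each time $i\in[k,n]$ is thus at most
$$\mathbb E\eta_k(x_k)\prod_{i=k}^{n-1}e^{r(\varepsilon i,\varepsilon x_i)}\mu(x_{i+1}-x_i).\tag{3.1}$$
Since $M_n\le K$, we have $\mathbb E\eta_k\le K$ for every $k$. We may therefore restart (3.1) at any time.

**Step 2.** We discard lines that oscillate too much.

Let $\rho,h>0$, and divide time into blocks of $m=\lfloor h/\varepsilon\rfloor$ generations. Call an individual *regular* if, during each block, its line stays within $\rho/\varepsilon$ of its position at the start of that block.

Apply (3.1) with $k=0$, together with Chernoff's inequality. For any $q>0$, the expected number of irregular individuals in generations up to $\tau/\varepsilon$ is at most
$$K\varepsilon^{-C}\exp\Big(\frac{\bar r\tau+h\max_{|p|=q}\Lambda(p)-q\rho/\sqrt d}\varepsilon\Big).$$
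Choose $\rho$ small, then $q$ large, then $h$ small, so that this is at most $Ke^{-(B+1)/\varepsilon}$ for small $\varepsilon$, and
$$\ell(2\rho+h)\tau+\bar rh\le\delta/4.\tag{3.2}$$
Then w.h.p. there are at most $Ke^{-B/\varepsilon}$ irregular individuals. If $B>\kappa$, there are none.

**Step 3.** We count the regular individuals.

The *skeleton* of a regular individual of generation $n\le\tau/\varepsilon$ is the polygon through the points $(\varepsilon i,\varepsilon x_i)$ of its line, where $i$ is a multiple of $m$ or $i=n$. The number of possible skeletons is bounded by a power of $1/\varepsilon$.

Let $N(\gamma)$ be the number of regular individuals with skeleton $\gamma:[0,t]\to\mathbb R^d$. Start (3.1) at a node $s$, and apply the upper bound in (2.1) on each block. We obtain
$$\mathbb EN(\gamma)\le K\exp\Big(-\frac{A_\gamma(s,t)-\ell(2\rho+h)\tau}\varepsilon\Big).$$
Since $I\ge0$, extending an interval to an adjacent node lowers its action by at most $\bar rh$. By (3.2), it follows that $\mathbb EN(\gamma)\le Ke^{-(Z(\gamma)-\delta/4)/\varepsilon}$. Markov's inequality and a union bound show that w.h.p.
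$$N(\gamma)\le Ke^{-(Z(\gamma)-\delta/2)/\varepsilon}\qquad\text{for every skeleton }\gamma.\tag{3.3}$$

**Step 4.** We derive the constraint.

Suppose that (3.3) holds and $N(\gamma)\ge1$. Ancestors of regular individuals are regular, so $N(\gamma|_{[0,s]})\ge1$ at every node $s$. By (3.3),
$$Z(\gamma|_{[0,s]})\le\varepsilon\log K+\delta/2 .$$
Hence $D(\gamma)\le\kappa+\delta$ for small $\varepsilon$, and so $Z(\gamma)\ge w_{\kappa+\delta}(t,\gamma(t))$.

Now sum (3.3) over the skeletons with a given endpoint, and add the irregular individuals. This proves the first assertion. For the second, take $B>\kappa$ in Step 2. $\square$

### 3.2. Estimating the population from below

Assume (H1) and (H3). Fix $\theta\in(0,1)$, and set $\alpha=\theta/8$ and $V=1+1/\theta$. By (2.1), we can choose an integer $T\ge\sqrt d+1$, and then $R\ge V$, with the following two properties. First,
$$|I(v)-I(v')|\le\alpha\qquad\text{if }|v|,|v'|\le V\text{ and }|v-v'|\le(\sqrt d+1)/T.\tag{3.4}$$
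Second, the restriction $\tilde\mu$ of $\mu$ to $\{|x|\le R\}$ satisfies
$$\tilde\mu^{*m}(y)\ge e^{-m(I(y/m)+\alpha)}\qquad\text{for }T\le m\le2T,\ |y|\le Vm.\tag{3.5}$$

Put $R'=4TR+R_0$, and let $N_0\ge1$. We call $(n,y)$ **defective** if one of the following occurs:

- (a) $M_n(y)\ge N_0$, and for some $x$ with $|x-y|\le R'$, fewer than $e^{-\alpha}\mu(x-y)M_n(y)$ offspring move from $y$ to $x$;
- (b) $M_n(y)<\min\{\eta_n(y),K\}/C_0$.

The number of offspring moving from $y$ to $x$ has conditional mean $\mu(x-y)M_n(y)$. Its conditional variance is at most $1+C_0$ times this mean. Summing over $y$, we see that $\eta_{n+1}(x)$ has conditional mean at most $K$ and conditional variance at most $(1+C_0)K$. Since (b) requires $\eta_n^*(y)>2K$, Chebyshev's inequality gives
$$\mathbb P(\text{(a)}\mid\mathcal F_n)\le C/N_0,\qquad\mathbb P(\text{(b)})\le C/K.\tag{3.6}$$

**Lemma 3.2.** *There are $\beta\in(0,1)$ and $C_1$, independent of $\varepsilon$, $K$ and $N_0$, such that the following holds for small $\varepsilon$. Let $T\le m\le2T$ and $|x'-x|\le Vm$. Suppose that no point of $[n,n+m)\times\overline B(x,R')$ is defective, that $K\ge C_1N_0$, and that $\eta_n(x)\ge u\ge C_1N_0$. Then $x$ is occupied in generations $n,\dots,n+m$, and*
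$$\eta_{n+m}(x')\ge\min\Big\{\beta K,\ u\exp\Big(m\Big[r(\varepsilon n,\varepsilon x)-I\Big(\frac{x'-x}m\Big)-4\alpha\Big]\Big)\Big\}.\tag{3.7}$$

*Proof.* Let $\zeta=e^{-\alpha}C_0^{-1}\min_{|y|\le R'}\mu(y)$. If $(k,y)$ is not defective and $\min\{\eta_k(y),K\}\ge C_0N_0$, then
$$\eta_{k+1}(y')\ge\zeta\min\{\eta_k(y),K\}\qquad\text{for }|y'-y|\le R'.\tag{3.8}$$
For large $C_1$, iterating (3.8) with $y'=y=x$ shows that $x$ stays occupied. To prove (3.7), we distinguish two cases.

*Case 1: $\eta_{n+i}(y)>\delta_\alpha K$ for some $0\le i<m$ and some $y$ with $|y-x|\le2TR+R_0$.* Iterate (3.8) at $y$ until generation $n+m-1$, and then apply it once with $y'=x'$. This gives $\eta_{n+m}(x')\ge\beta K$, where $\beta=\zeta^{2T}\delta_\alpha$.

*Case 2: there is no such point.* Let $r_0=r(\varepsilon n,\varepsilon x)$. By (H3), $M_{n+i}\ge e^{r_0-2\alpha}\eta_{n+i}$ on $\overline B(x,2TR)$ for $0\le i<m$. Put
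$$v_i=ue^{i(r_0-3\alpha)}\tilde\mu^{*i}(\cdot-x).$$
For $i\le2T$, the function $v_i$ is supported in this ball, and its nonzero values are at least a fixed multiple of $u$.

Suppose that $\eta_{n+i}\ge v_i$. For large $C_1$, we then have $M_{n+i}\ge N_0$ on the support of $v_i$. Since there are no defects,
$$\eta_{n+i+1}\ge e^{r_0-3\alpha}\,\tilde\mu*v_i=v_{i+1}.$$
By induction $\eta_{n+m}\ge v_m$, and (3.7) follows from (3.5). $\square$

**Proposition 3.3.** *Assume (H1), (H3) and (1.2), and let $\tau>0$. Then w.h.p. the following holds for all $t\in\varepsilon\mathbb N\cap[0,\tau]$ and all $\theta$-strict paths $\gamma$ on $[0,t]$:*
$$\eta_{t/\varepsilon}(\lfloor\gamma(t)/\varepsilon\rfloor)\ge\beta Ke^{-Z^\theta(\gamma)/\varepsilon}.$$

*Proof.* Take $N_0=\varepsilon^{-d-2}$. All these paths stay in a fixed bounded set, so only $O(\varepsilon^{-d-1})$ points $(n,y)$ are relevant. By (3.6) and (1.2), w.h.p. none of them is defective. We work on this event. Note that $\eta_0(\lfloor\gamma(0)/\varepsilon\rfloor)=K$.

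If $t<\varepsilon T$, the claim follows from (3.8). Otherwise, choose integers $0=n_0<\dots<n_J=t/\varepsilon$ with gaps in $[T,2T]$. Set
$$x_k=\lfloor\gamma(\varepsilon n_k)/\varepsilon\rfloor,\qquad z_k=Z^\theta(\gamma|_{[0,\varepsilon n_k]}),\qquad u_k=\beta Ke^{-z_k/\varepsilon}.$$

For small $\varepsilon$ we have $u_k\ge C_1N_0$, uniformly in $\gamma$ and $k$:

- if $0<\kappa<\infty$, because $z_k\le(1-\theta)\kappa$;
- if $\kappa=0$, because $z_k=0$ and (1.2) holds;
- if $\kappa=\infty$, because $z_k$ is bounded in terms of $\theta$ and $\tau$.

By Jensen's inequality and (3.4), the exponent in (3.7) for the move from $x_k$ to $x_{k+1}$ is at least $-A^\theta_\gamma(\varepsilon n_k,\varepsilon n_{k+1})/\varepsilon$. Moreover,
$$z_{k+1}\ge\max\{0,\ z_k+A_\gamma^\theta(\varepsilon n_k,\varepsilon n_{k+1})\}.$$
Lemma 3.2 now gives $\eta_{n_k}(x_k)\ge u_k$ by induction on $k$. $\square$

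### 3.3. Conclusion of the proof

*Proof of Theorem A.* **Step 1.** We prove (ii) and (iii).

Let $(t,x)\in\operatorname{Int}\Omega_\kappa$ and $\delta>0$. By Lemmas 2.2 and 2.3 and Proposition 3.3, w.h.p. $w^\varepsilon\le w_\kappa(t,x)+2\delta$ on a fixed neighborhood of $(t,x)$. By Lemma 2.1 and Proposition 3.1, w.h.p. $w^\varepsilon\ge w_\kappa(t,x)-2\delta$ on a fixed neighborhood. Continuity of $w_\kappa$ and a finite covering give (ii).

If $(t,x)\in\operatorname{Int}\{w_\kappa=0\}$, then Lemma 2.2 provides paths with $Z^\theta=0$. Proposition 3.3 and a finite covering give (iii).

**Step 2.** We prove (i) under (1.2).

Let $\delta>0$. By Lemma 2.1 and compactness, there is $\delta'>0$ such that $\Omega_{\kappa+\delta'}(t)$ lies within $\delta$ of $\Omega_\kappa(t)$ for all $t\le\tau$. By Proposition 3.1, w.h.p. $S^\varepsilon(t)$ lies within $2\delta$ of $\Omega_\kappa(t)$ for all $t\le\tau$. This part does not use (1.2).

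For the other inclusion, take a finite $h$-net of $\Omega_\kappa\cap\{t\le\tau\}$. For each of its points $(t',x)$, Lemma 2.2 gives a strict path that reaches $x$ at time $t'+h$. We prolong it by rest, which preserves strictness when $\theta\le\inf r$. We also add the constant paths at the points of a finite $h$-net of $G$.

For small $h$, Hausdorff continuity shows that every point of $\Omega_\kappa(t)$, $t\le\tau$, lies within $\delta$ of $\gamma(t)$ for some $\gamma$ in this finite family. It therefore suffices to prove that, for each strict path $\gamma$ on $[0,\tau+1]$,
$$\sup_{t\le\tau}\operatorname{dist}(\gamma(t),S^\varepsilon(t))\to0\qquad\text{in probability.}\tag{3.9}$$
This follows from Proposition 3.3, applied to the restrictions of $\gamma$.

**Step 3.** We prove (3.9) under (H1′), without (1.2).

Only the case $\kappa=0$ is at issue. Then strictness implies $I(\dot\gamma)-r\le-\theta$ a.e. We use two standard facts about site percolation on $\{(k,i):k+i\text{ even}\}$, with oriented edges $(k,i)\to(k+1,i\pm1)$.

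- Fields with a fixed range of dependence, whose sites are open with probability tending uniformly to one, dominate independent fields with density tending to one [21].
- For an independent field with density close enough to one, the rectangle $\{0\le k\le J,\ |i|\le L\}$ has an open crossing from $k=0$ to $k=J$ with probability at least $1-CJe^{-L}$. This is the usual contour estimate [6, §10].

Take $N_0=\sqrt K$. Under (H1′), defects of type (b) do not occur. Given $\mathcal F_n$, the defects of type (a) at time $n$ are independent. By (3.6), the set of defects is therefore dominated by an independent field of density $C/\sqrt K$.

Fix $\rho>0$ with $\ell\rho\le\alpha$, and put $x_{k,i}=\lfloor\gamma(\varepsilon kT)/\varepsilon\rfloor+ie_1$. Declare $(k,i)$ open if the dominating field has no point in $[kT,(k+1)T)\times\overline B(x_{k,i},R')$. By the two facts above, w.h.p. there is an open crossing with $J=\lceil\tau/(\varepsilon T)\rceil$ and $L=\lfloor\rho/\varepsilon\rfloor$.

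By Jensen's inequality and (3.4), the exponent in (3.7) is nonnegative for each move $x_{k,i}\to x_{k+1,i\pm1}$ in this rectangle. For $\rho<\theta$, the sites $x_{0,i}$ initially hold $K$ individuals. Lemma 3.2 thus applies along the crossing with $u=\beta K$. It gives a point of $S^\varepsilon(t)$ within $2\rho$ of $\gamma(t)$ for every $t\le\tau$. Since $\rho$ is arbitrarily small, (3.9) follows. $\square$

## 4. The spreading speed in periodic habitats

*Proof of Theorem B.* Let $X(t)=\max\Omega_\kappa(t)$, and let $\Theta(\kappa)>0$ denote the right side of (1.4). Since $P$ is sublinear, $mP(1/m-r)$ extends continuously by $0$ to $m=0$.

**Step 1.** We show that $\limsup X(t)/t\le1/\Theta(\kappa)$.

Fix $m$ as in (1.4), and put $p=P(1/m-r)$. Fenchel's inequality gives
$$I(v)-r(x)\ge p(x)v-1/m(x).$$
Let $\gamma$ be a competitor ending at $(t,X(t))$. Fix an integer $x_0\ge\max\overline G$, and let $N=\lfloor X(t)-x_0\rfloor$, which is positive for large $t$.

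Take any interval $(y_1,y_2)\subset(x_0,x_0+N)$. Consider the first visit of $\gamma$ to $y_2$ and its last preceding visit to $y_1$. Between these times $\gamma$ stays in $(y_1,y_2)$ and has action at most $\kappa$. Hence
$$\int_{y_1}^{y_2}p\,dx-\int_0^t\frac{\mathbf 1_{(y_1,y_2)}(\gamma)}{m(\gamma)}\,ds\le\kappa.\tag{4.1}$$

Now decompose $m\mathbf 1_{(x_0,x_0+N)}$ according to its superlevel sets. This gives a finite sum $\sum\lambda_i\mathbf 1_{J_i}\le m$, with open intervals $J_i$ and weights $\lambda_i>0$. The sum equals $m$ on $(x_0,x_0+N)$ except at finitely many points, and
$$\sum\lambda_i\le\tfrac N2\mathrm{TV}(m)+\max m.$$
Summing (4.1) with these weights yields
$$t\ge N\Big(\int_0^1mp\,dx-\frac\kappa2\mathrm{TV}(m)\Big)-\kappa\max m.$$
Letting $t\to\infty$ and optimizing over $m$ completes Step 1.

**Step 2.** We prove the reverse inequality.

Divide a period into $n$ equal cells, and let $r_i$ be the minimum of $r$ on the $i$-th cell, $i\in\mathbb Z/n\mathbb Z$. Let $\Theta_n(\kappa)$ be the infimum of $\sum t_i$ over all $t_i>0$ and $z_i\in[0,\kappa]$ such that
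$$t_iI\Big(\frac1{nt_i}\Big)-r_it_i\le z_i-z_{i-1}\qquad\text{for all }i.\tag{4.2}$$
A feasible point defines a path that crosses each copy of cell $i$ at constant speed in time $t_i$. This path has $D\le\kappa$. Thus $\liminf X(t)/t\ge1/\Theta_n(\kappa)$.

The program is convex, and (4.2) holds strictly for large $t_i$. By Slater's theorem, its value equals the maximum of the Lagrange dual over multipliers $m_i\ge0$. To compute the dual, note that
$$\inf_{v>0}\frac{j+I(v)}v=\begin{cases}P(j)&\text{if }j\ge0,\\-\infty&\text{if }j<0.\end{cases}$$
Minimizing the Lagrangian over $t_i$ and $z_i$, we obtain
$$\Theta_n(\kappa)=\max_{0\le m_i\le1/r_i}\Big\{\frac1n\sum_im_iP\Big(\frac1{m_i}-r_i\Big)-\frac\kappa2\sum_i|m_{i+1}-m_i|\Big\}.$$

Choose $k_n\ge1$, with $k_n\to1$, such that $r\le k_nr_i$ on each cell. Test (1.4) with the step function $m_i/k_n$, approximating any zero values by positive ones. Since $P(k_n/m_i-r)\ge P(1/m_i-r_i)$, we get $\Theta_n(\kappa)\le k_n\Theta(\kappa)$. Together with Step 1, this proves (1.4) and shows that $\Theta_n\to\Theta$.

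**Step 3.** We study the dependence on $\kappa$.

The function $\Theta$ is a finite supremum of nonincreasing affine functions. It is therefore convex, nonincreasing and continuous on $[0,\infty)$.

For fixed $x$,
$$\max_m\,mP(1/m-r(x))=\max_{p>0}\frac p{\Lambda(p)+r(x)}=\frac1{c(x)}.$$
The unique maximizer is $m=1/(p\Lambda'(p))$, where $p\Lambda'(p)-\Lambda(p)=r(x)$. It is a continuous, strictly decreasing function of $r(x)$. Approximating it by step functions gives $\Theta(0)=\int_0^1dx/c$.

Let $\Theta_\infty$ be the maximum in (1.4) over constant functions $m$. Since $r$ is not constant, $\Theta_\infty<\Theta(0)$. As $\kappa\to\infty$, near-maximizers in (1.4) satisfy $\mathrm{TV}(m)\to0$. Replacing them by their minimum values shows that $\Theta(\kappa)\to\Theta_\infty$.

Finally, the choice $t_i=1/(n\min c)$, $z_i=0$ is feasible in (4.2). We may thus restrict the program to points with $\sum t_i\le1/\min c$. Since $z_i-z_{i-1}\ge-r_it_i$, the oscillation of $(z_i)$ is then at most $\kappa_1:=\max r/\min c$. Subtracting $\min z_i$ shows that $\Theta_n$, and hence $\Theta$, is constant on $[\kappa_1,\infty)$.

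Consequently, $\kappa^*=\min\{\kappa:\Theta(\kappa)=\Theta_\infty\}$ belongs to $(0,\kappa_1]$. By convexity, $\Theta$ is strictly decreasing on $[0,\kappa^*]$. Substituting $j=1/m$ in $\Theta_\infty$ gives (1.5). $\square$

## 5. The lifetime of nonlocal pulling

Here $\kappa=1$, and $r$ is discontinuous. However, (H2) remains true when $r$ is increased, and (H3) remains true when $r$ is decreased. We may therefore apply Proposition 3.1 with any bounded Lipschitz $r^+\ge r$, and Proposition 3.3 with any bounded Lipschitz $r^-\le r$.

*Proof of Theorem C.* **Step 1.** We analyze $y(t)$.

The function being minimized has derivative $p^{-2}[1-(t-1/a)E(p)]$. The function $E$ is strictly decreasing on $[p_*,p_1]$, and $E(p_1)=0$. Hence the unique minimizer $p$ equals $p_*$ if $t\le t_*$. If $t>t_*$, it lies in $(p_*,p_1)$ and solves $(t-1/a)E(p)=1$. In particular, $p\to p_1$ as $t\to\infty$. The assertions about $y$ follow.

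For this minimizer, define $s_0\in(0,t)$ by $as_0=(t-s_0)E(p)$. Then $s_0\le1/a$, with equality if $p>p_*$. Thus $s_0g(p)=g(p)/a$ in both cases, and a direct computation gives
$$c_1s_0+(t-s_0)H'(p)=y(t).\tag{5.1}$$

**Step 2.** We prove the upper bound.

Let $\delta>0$ be small. Choose $r^+$ with $r\le r^+\le r_2$ and $r^+=r_1$ on $\{x\le c_1t-\delta\}$. By Proposition 3.1, w.h.p. each site holding at least $K/\log K$ individuals corresponds to the endpoint $(t,x)$ of a path $\gamma$ with
$$\gamma(0)\le0,\qquad D(\gamma)\le1+\delta,\qquad Z(\gamma)\le2\delta.$$
Here $t$ is rounded down to $\varepsilon\mathbb N$, which is harmless because $y$ is continuous.

Let $s$ be the last time at which $\gamma(s)\ge c_1s-\delta$, and let $s=0$ if there is none. Put $q=I'(c_1)>0$. The inequality $I(v)\ge I(c_1)+q(v-c_1)$ gives
$$A_\gamma(0,s)\ge as-q\delta .$$
Hence $s\le1/a+O(\delta)$. It also follows that $s<t$ for small $\delta$, so that $\gamma(s)\le c_1s$.

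On $(s,t)$ the path sees the rate $r_1$. Fenchel's inequality therefore yields
$$2\delta\ge A_\gamma(0,t)\ge as-q\delta+p(x-c_1s)-(t-s)H(p)=px-tH(p)-sg(p)-q\delta.$$
Since $g(p)\ge0$, we conclude that $x\le y(t)+O(\delta)$.

**Step 3.** We prove the lower bound.

Fix $\rho\in(0,1)$. Choose $r^-$ with $r_1\le r^-\le r$ and $r^-=r_2$ on $\{x\ge c_1t+\delta\}$. Let $\gamma$ be the polygon that

1. starts at $-\delta$ and reaches the line $x=c_1s+\delta$ at time $\sqrt\delta$;
2. follows this line until time $(1-\rho)s_0$;
3. moves with velocity $H'(p)$ until time $(1-\rho)t$;
4. rests until time $t$.

The first piece contributes $O(\sqrt\delta)$ to any action. On the other three pieces, the integrand is at most $a$, $-E(p)$ and $-r_1$, respectively. By the definition of $s_0$,
$$D(\gamma)\le1-\rho+O(\sqrt\delta),\qquad A_\gamma(s,t)\le-r_1\rho t+O(\sqrt\delta)\quad\text{for }s\le(1-\rho)t.$$
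If $\delta$ and then $\theta$ are small, $\gamma$ is therefore $\theta$-strict and $Z^\theta(\gamma)=0$. Both properties persist when $t$ is rounded down to $\varepsilon\mathbb N$.

By (5.1), the path ends at $(1-\rho)y(t)+\delta$. Proposition 3.3 shows that w.h.p. the corresponding site holds at least $\beta K\ge K/\log K$ individuals. Letting $\rho\to0$ completes the proof. $\square$
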